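# Raman strength of small rings in normal and compressed amorphous silica: An exact coupling function and concentration law

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the relation between the ring concentration in amorphous silica and the areas of the D$_1$ and D$_2$ Raman lines, within the bond-polarizability model with Born forces. For regular rings in an arbitrarily disordered host, a sum rule shows that ring–host interference generically vanishes only if the rings are exactly decoupled. For force-balanced hosts, at any topology and concentration, the isotropic spectrum is the ring-breathing density of states times an explicit rational function. The area of a ring line then takes the form $x[(x-x_0)/(x-x_1)]^2$, where $x$ is the concentration. We construct networks in which an isolated line, arbitrarily close to pure ring breathing, disappears when the concentration is tripled at fixed angles and force constants. The area therefore need not even increase with the number of rings. In the same class of networks, compression of the host alone can extinguish a ring line, while a second spectral moment counts the rings exactly.

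## I. INTRODUCTION

The lines D$_1$ (495 cm$^{-1}$) and D$_2$ (606 cm$^{-1}$) are the usual experimental measure of small rings in amorphous silica (a-SiO$_2$). Galeener *et al.* [1] assigned them to oxygen breathing in fourfold and threefold rings, and explained their sharpness by a cancellation of central and noncentral forces on the silicon atoms. By attaching Bethe lattices to such rings, Barrio *et al.* [2] accounted for the frequencies, widths and isotope shifts. Pasquarello and Car [3] confirmed the assignment from first principles.

The intensities are less well understood. Umari, Pasquarello and Gonze [4,5] modeled the Raman coupling of the breathing motion and converted the measured areas into concentrations. Lazzeri and Mauri [6] computed a large interference between ring and host for some rings in crystals, and proposed decoupled rings as a calibration standard. Rahmani, Benoit and Benoit [7] found that fourfold-ring modes survive compression but lose their intensity, unlike the threefold-ring mode. They suggested that area and concentration are not proportional. Their evidence came from individual modes of 78-atom samples and gave no law to replace proportionality. A recent projection analysis [8] decomposes the density of states rigorously, but does not provide such a law either.

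In this work we obtain that law analytically, for the force model of Refs. [1,2] and the scattering model of Refs. [4,7]. The mechanism is intensity borrowing, which is familiar from Fano resonances [9], impurity excitons [10] and mixed crystals [11]. What is new, to our knowledge, is its exact solution for rings in a tetrahedral network, and the proof that the area of a ring line can be nonmonotonic in the concentration. Section II defines the model, Sec. III treats the spectra and the ring lines, and Sec. IV treats compression.

## II. METHOD

We consider finite networks of regular, corner-sharing SiO$_4$ tetrahedra. As for a Bethe lattice, a network is specified by its bonding graph and local geometry. Closure of long loops in space is allowed but is not required.

The O and Si masses are $m$ and $M$. The dynamical matrix $D$ has orthonormal eigenvectors $v_j$ and eigenvalues $\lambda_j=\omega_j^2$. For an oxygen $o$ with Si–O–Si angle $\theta_o$, we write $c_o=\cos(\theta_o/2)$. The unit vector $b_o$ displaces this atom along its bisector, away from its two neighbors.

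The isotropic spectrum $I_{VV}-\frac43I_{VH}$ involves only the trace of the polarizability. In the bond-polarizability model, this trace varies as the sum of all bond extensions. The four bond directions at a Si atom add to zero, and the two at an oxygen add to $2c_ob_o$. Up to a constant, the reduced spectrum is thus [4,5]

$$
I(\lambda)=\sum_j(R\cdot v_j)^2\,\delta(\lambda-\lambda_j),\qquad R=\sum_oc_ob_o. \tag{1}
$$

The area of a line is its weight in $I$.

A bond with direction $\hat r$, from Si to O, has the Born force tensor $K=\alpha\hat r\hat r^T+\beta(1-\hat r\hat r^T)$. A displacement $b_o$ exerts on the neighboring silicon $i$ the force

$$
f_{io}=\alpha c_o\hat r+\beta\sqrt{1-c_o^2}\;\hat t .
$$

Here $\hat t$ is the unit vector normal to the bond in the Si–O–Si plane, pointing away from the other silicon. By mirror symmetry, the restoring force on the oxygen is along its bisector. Hence

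$$
Db_o=\lambda_ob_o-\frac{f_{io}+f_{i'o}}{\sqrt{mM}},\qquad
\lambda_o=\frac2m\left[\alpha c_o^2+\beta(1-c_o^2)\right], \tag{2}
$$

where each $f$ occupies the coordinates of its own silicon atom.

Let O$'$ be a second oxygen of the same tetrahedron, and let $\tau$ be the torsion angle O$'$–Si–O–Si. The bisector of the angle O$'$–Si–O has components $1/\sqrt3$ along $\hat r$ and $-\sqrt{2/3}\cos\tau$ along $\hat t$. The component of $f_{io}$ along this bisector is therefore

$$
p=\frac{1}{\sqrt3}\left[\alpha c_o-\beta\sqrt{2(1-c_o^2)}\,\cos\tau\right]. \tag{3}
$$

## III. RAMAN SCATTERING IN AMORPHOUS SiO$_2$

The networks contain identical regular rings that share no atoms. A regular ring is planar or, if fourfold, may have its oxygens alternately above and below a square of silicons. Everything else is called the host. Subscripts $r$ and $h$ denote ring and host bridges, and we allow $\beta_r\ne\beta_h$. There are $N_r$ ring oxygens and $N_h$ host oxygens, and the concentration is $x=N_r/N_h$.

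Let $B$ and $H$ be the sums of the $b_o$ over the ring and host oxygens. Let $S$ displace each ring silicon by one unit along the bisector of its ring O–Si–O angle. These three vectors are orthogonal, with $|B|^2=|S|^2=N_r$ and $|H|^2=N_h$. Each such bisector is a twofold axis of the ring, so Eqs. (2) and (3) give, for any host,

$$
DB=\lambda_rB-\epsilon S,\qquad \epsilon=2p_r/\sqrt{mM}. \tag{4}
$$

The case $\epsilon=0$ is the decoupling of Ref. [1].

We call the network **balanced** if three conditions hold:

1. All host bridges have the same angle $\theta_h$.
2. The four forces $f_{io}$ add to zero at each host silicon.
3. The two outer bridges of each ring silicon are exchanged by the twofold axis, with the same $\cos\tau_h$ at all such sites.

Condition 2 holds when the four bridges are related by $S_4$ or $D_2$ symmetry, with a torsion angle that may vary from site to site. If $\beta_h=0$, it is automatic and condition 3 can be dropped. Neither the topology nor the placement of the rings is restricted.

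In a balanced network, $R=c_rB+c_hH$ and

$$
DH=\lambda_hH+\eta S,\qquad \eta=2p_h/\sqrt{mM}. \tag{5}
$$

The sign differs from that in Eq. (4) because the outer bisector is opposite to the ring bisector. Without rings, the whole spectrum is one main line at $\lambda_h$, as in Galeener's account of the dominant Raman peak [12].

### A. Density of states

The breathing density of states is

$$
\rho(\lambda)=\sum_j(B\cdot v_j)^2\,\delta(\lambda-\lambda_j).
$$

Its total weight is $N_r$. A constant coupling factor amounts to identifying the ring spectrum with $c_r^2\rho$, whose total area we call the bare area $N_rc_r^2$.

For a balanced network, let $D_0$ be the restriction of $D$ obtained by projecting out $B$ and $H$, and define

$$
G(z)=N_r^{-1}\,S\cdot(z-D_0)^{-1}S .
$$

By Eqs. (4) and (5), the normalized vectors $B/\sqrt{N_r}$ and $H/\sqrt{N_h}$ couple to the remaining coordinates only through $S/\sqrt{N_r}$. The two couplings are $-\epsilon$ and $\eta\sqrt x$. Eliminating the remaining coordinates shows that the corresponding $2\times2$ block of $(z-D)^{-1}$ is the inverse of

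$$
\begin{pmatrix}z-\lambda_r-\epsilon^2G&\epsilon\eta\sqrt x\,G\\ \epsilon\eta\sqrt x\,G&d\end{pmatrix},
\qquad d(z)=z-\lambda_h-\eta^2xG(z). \tag{6}
$$

In particular,

$$
G_B(z)\equiv\frac1{N_r}\int\frac{\rho(\lambda)\,d\lambda}{z-\lambda}
=\frac1{z-\lambda_r-\Phi(z)},\qquad
\Phi=\frac{\epsilon^2G\,(z-\lambda_h)}{d}. \tag{7}
$$

The residue $Z$ at a pole of $G_B$ is the fraction of that mode which is in-phase ring breathing.

### B. Raman spectra

We first allow arbitrary angles and torsions in the host. Write $R=c_rB+R_h$. The interference, or overlap, studied numerically in Refs. [6,7] has the form

$$
O(\lambda)=2c_r\sum_j(B\cdot v_j)(R_h\cdot v_j)\,\delta(\lambda-\lambda_j).
$$

Since $R_h$ is orthogonal to $B$ and $S$, Eq. (4) gives $B\cdot R_h=B\cdot DR_h=0$. It also gives $B\cdot D^2R_h=-\epsilon\,S\cdot DR_h$. Using Eqs. (2) and (3), we find

$$
\int O\,d\lambda=\int\lambda O\,d\lambda=0,\qquad
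\int\lambda^2O\,d\lambda=-\frac{4N_rc_r\,\epsilon\,\langle cp\rangle}{\sqrt{mM}}, \tag{8}
$$

where the average runs over the $2N_r$ outer bonds of the rings. This average survives torsional disorder: for uniform torsions independent of the angles, it equals $\alpha\langle c^2\rangle/\sqrt3>0$. On the other hand, if $\epsilon=0$, then $B$ is an eigenvector orthogonal to $R_h$, and $O$ vanishes.

*For any host with $\langle cp\rangle\ne0$, the ring and host spectra therefore add if and only if $\epsilon=0$.* Otherwise $O$ is nonzero and orthogonal to all linear functions of $\lambda$, so it changes sign at least twice. Negative overlaps are unavoidable.

We now take a balanced network with $\epsilon\ne0$. Projecting Eqs. (4) and (5) on a mode $v$ of eigenvalue $\lambda$ gives

$$
(\lambda-\lambda_r)\,B\cdot v=-\epsilon\,S\cdot v,\qquad
(\lambda-\lambda_h)\,H\cdot v=\eta\,S\cdot v. \tag{9}
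$$

We eliminate $S\cdot v$ and insert the result in $R\cdot v=c_rB\cdot v+c_hH\cdot v$. For all $\lambda\ne\lambda_h$,

$$
\boxed{\,I(\lambda)=C(\lambda)\rho(\lambda),\qquad
C(\lambda)=c_r^2\left[1-\kappa\,\frac{\lambda-\lambda_r}{\lambda-\lambda_h}\right]^2,\qquad
\kappa=\frac{c_hp_h}{c_rp_r}.\,} \tag{10}
$$

*This coupling function is exact at every concentration and for every topology.* It contains only local angles, force constants and the oxygen mass. It equals the bare value at $\lambda_r$. If $\kappa\ne0,1$ and $\lambda_r\ne\lambda_h$, it has a double zero at $(\kappa\lambda_r-\lambda_h)/(\kappa-1)$.

The same equations supply a quantity that is proportional to the number of rings. They give

$$
(D-\lambda_h)R=c_r(\lambda_r-\lambda_h)B+(c_h\eta-c_r\epsilon)S ,
$$

and taking the squared norm yields

$$
\int(\lambda-\lambda_h)^2I(\lambda)\,d\lambda
=N_r\left[c_r^2(\lambda_r-\lambda_h)^2+(c_h\eta-c_r\epsilon)^2\right]. \tag{11}
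$$

Departures from Eq. (10) can be bounded for any dynamical matrix, including a first-principles one. For chosen $\lambda_r$, $\lambda_h$ and $\kappa$, define

$$
q=(D-\lambda_h)R_h+\kappa c_r(D-\lambda_r)B ,
$$

which vanishes in a balanced network. Each Raman amplitude then acquires the extra term $q\cdot v_j/(\lambda_j-\lambda_h)$. For a window $W$ that excludes $\lambda_h$, the triangle inequality gives

$$
\left|\Big(\int_WI\Big)^{1/2}-\Big(\int_WC\rho\Big)^{1/2}\right|^2
\le\sum_{\lambda_j\in W}\frac{(q\cdot v_j)^2}{(\lambda_j-\lambda_h)^2}. \tag{12}
$$

### C. Raman signature of the rings

In the basis of Eq. (6), $R=\sqrt{N_r}\,(c_r,\;c_h/\sqrt x)$. Inverting the matrix and completing the square gives

$$
R\cdot(z-D)^{-1}R=\frac{N_hc_h^2}{d}
+N_rc_r^2\left[1-\frac{c_h\epsilon\eta G}{c_r\,d}\right]^2G_B. \tag{13}
$$

Let $\lambda_D$ be a pole of $G_B$ at which $\eta G$ and $d$ are finite and nonzero. The residue of Eq. (13) there is the full area $A$ of the line:

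$$
\boxed{\,\frac{A}{N_h}=c_r^2\,Z\,x\left(\frac{x-x_0}{x-x_1}\right)^2,\qquad
x_1=\frac{\lambda_D-\lambda_h}{\eta^2G(\lambda_D)},\qquad
x_0=x_1-\frac{c_h\epsilon}{c_r\eta}.\,} \tag{14}
$$

Adding rings shifts the main line, which is described by the zero of $d$. At $x=x_1$ this zero reaches the ring line. At $x=x_0$ the amplitude borrowed from the host cancels that of the rings.

Equation (14) is exact, but $Z$ and $x_1$ may themselves depend on $x$. We now control that dependence. Put $\Delta=\lambda_r-\lambda_h$ and $G_0=G(\lambda_h)$. Consider networks with bounded force constants, labeled by a scale $t\to0$, such that:

- (a) $G$ has no pole in a fixed disk $|z-\lambda_h|<\delta$.
- (b) $G_0$, $\eta$ and $c_r$ stay away from zero.
- (c) $x$, $\epsilon$ and $\Delta$ are $O(t)$, and $|\Delta-\eta^2xG_0|$ is at least a fixed positive multiple of $t$.

The function $G$ is the Stieltjes transform of a probability measure. By (a), it satisfies $|G|\le2/\delta$ and $|G'|\le4/\delta^2$ in the disk of radius $\delta/2$. Hence $d(\lambda_r)=\Delta-\eta^2xG_0+O(t^2)$ and $d'=1+O(t)$.

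By (c), there is an interval centered on $\lambda_r$, of length of order $t$, on which $|d|$ is of order $t$. On this interval $\Phi=O(t^2)$ and $\Phi'=O(t)$. Equation (7) thus has exactly one pole there, and Eq. (13) has no other. It satisfies

$$
\lambda_D=\lambda_r+O(t^2),\qquad Z=1-O(t),\qquad
\frac{A}{N_rc_r^2}=\left(\frac{x-x_0}{x-x_1}\right)^2+O(t), \tag{15}
$$

where now $x_1=\Delta/(\eta^2G_0)$. The line is isolated in the isotropic spectrum and tends to pure ring breathing, yet the correction to its area remains of order one.

#### 1. D$_1$ line

We next construct networks that satisfy (a)–(c). Take planar fourfold rings, for which $c_r=(\sqrt2-1)/\sqrt6$ and $\tau_r=0$, in a central-force host [13] with $\beta_h=0$. Equations (2) and (3) give $\epsilon=\Delta=0$ at

$$
\frac{\beta_r}{\alpha}=\frac{3-2\sqrt2}{\sqrt2}\simeq0.121,\qquad \theta_h=135^\circ, \tag{16}
$$

where $m\lambda_r=m\lambda_h=\alpha(1-1/\sqrt2)$. Near this point, $\beta_r$ sets $\epsilon$, and $\theta_h$ then sets $\Delta$ independently.

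Attach a tree of tetrahedra, $L$ layers deep, to each of the eight outer bridges of every ring. Close the network by sharing the outermost oxygens in pairs. The pairing does not affect what follows, and with enough rings it can be chosen to create no further small rings. Counting oxygens gives

$$
x=x^{(L)}=\frac1{2\cdot3^L-1}.
$$

To find $G$, hold the ring oxygens fixed and drive the ring silicons along $S$ at squared frequency $z$. For a planar ring, the resulting force on the ring oxygens is along $B$, so this is equivalent to projecting out $B$.

The tension of a host bond depends only on its position $j=0,\dots,2L$ along the path from the ring. Each tree has $w_j=3^{\lfloor j/2\rfloor}$ bonds at position $j$, and $\sum_jw_j=1/x$. The displacement of a host atom is minus the force on it, divided by its mass and by $z$. Expressing the bond extensions in this way gives

$$
(z-\lambda_h-\mathcal L)\,T=-\alpha z\,u\,\delta_{j0},
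$$

where $u$ is the displacement of the ring silicon along the first bond. In the scalar product with weights $w_j$,

$$
\langle T,\mathcal LT\rangle=\sum_{j=0}^{2L-1}w_jg_j(T_j-T_{j+1})^2,\qquad
g_j=\begin{cases}\alpha\gamma/m,&j\text{ even},\\ \alpha/M,&j\text{ odd},\end{cases} \tag{17}
$$

with $\gamma=-\cos\theta_h>0$. Indeed, the squared force on an oxygen with tensions $T,T'$ is $(1-\gamma)(T^2+T'^2)+\gamma(T-T')^2$. On a silicon with tensions $T,T',T',T'$, it is $(T-T')^2$.

The kernel of $\mathcal L$ consists of the constants, and its other eigenvalues are bounded away from zero uniformly in $L$. To see this, note that

$$
\sqrt{w_j}\,|T_j-T_{2L}|\le\sum_{i=j}^{2L-1}3^{-(i-j-1)/4}\sqrt{w_i}\,|T_i-T_{i+1}| .
$$

The geometric kernel is summable. Young's inequality therefore bounds the squared distance of $T$ from the constants by a fixed multiple of Eq. (17).

The dynamic stiffness of a tree is consequently

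$$
k(z)=-\frac{T_0}{u}=\alpha z\left[\frac{x}{z-\lambda_h}+\psi(z)\right],
$$

with $\psi$ analytic and uniformly bounded in a fixed disk about $\lambda_h$.

Equation (17) describes a chain of conductances $w_jg_j$. The quantity $-\psi(\lambda_h)$ is the dissipation when a unit current enters at site 0 and a current $xw_j$ leaves at each site $j$. Since $\sum_{i\le j}w_i=O(w_j)$,

$$
-\psi(\lambda_h)=\sum_{j=0}^{2L-1}\frac{\big(1-x\sum_{i\le j}w_i\big)^2}{w_jg_j}
=\frac{3}{2\alpha}\left(\frac m\gamma+M\right)+O(xL). \tag{18}
$$

Along $S$, the two ring bonds of a silicon contribute a stiffness $\frac23(\alpha+2\beta_r)$, and its two trees contribute $\frac23k$. Projecting out $H$ removes the pole $M\eta^2x/(z-\lambda_h)$. This is exactly the pole of $\frac23k$, because $M\eta^2=\frac23\alpha\lambda_h$ when $\beta_h=0$. Hence

$$
\frac{M}{G(z)}=Mz-\tfrac23(\alpha+2\beta_r)-\tfrac23\alpha\,[\,x+z\psi(z)\,]. \tag{19}
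$$

At the point (16), Eqs. (18) and (19) give

$$
\frac M{G_0}=\alpha(\sqrt2-1)\left(\sqrt2\,\frac Mm-1\right)+O(xL)\simeq0.61\,\alpha .
$$

The right side of Eq. (19) is uniformly bounded, analytic, and bounded away from zero at $\lambda_h$. Conditions (a) and (b) follow for large $L$ and all parameters near the point (16).

Thus Eq. (15) holds with $x_0$ and $x_1$ independent of the concentration, the error becoming $O(t\ln t^{-1})$. Here $x_1\simeq0.92\,\Delta/\lambda_h$, and $x_0$ can be set separately through $\epsilon$.

Fix a large $L$, and choose $\beta_r$ and $\theta_h$ so that $x_0=x^{(L)}=t$ and $x_1=2t$. Keeping these parameters, vary only the depth of the trees. Condition (c) holds in each case below, and the limits as $L\to\infty$ are:

| Depth | $x/x_0$ | Breathing weight $Z$ | Area / bare area |
|---|---|---|---|
| $\gg L$ | $0$ | $1$ | $1/4$ |
| $L+1$ | $1/3$ | $1$ | $4/25$ |
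| $L$ | $1$ | $1$ | $0$ |
| $L-1$ | $3$ | $1$ | $4$ |

The bracket in Eq. (13), evaluated at $\lambda_D$, is continuous in the parameters and changes sign as $x_0$ passes through $x$. A slight adjustment therefore makes the zero exact at finite $L$.

*With identical rings, bond angles and force constants, tripling the concentration can remove an isolated ring line completely.* Moreover, at infinite dilution the area is $(x_0/x_1)^2$ times the bare area. For small enough $\epsilon\neq0$, the host angle alone moves this factor over any prescribed bounded range of nonnegative values, while $Z$ stays arbitrarily close to one.

A zero at finite concentration also occurs with uniform force constants. In any balanced network with $\beta_h=\beta_r$, $\theta_h=\theta_r$ and $\eta\ne0$, Eqs. (4) and (5) show that $\eta B+\epsilon H$ is an exact eigenvector in which no silicon moves. Its breathing weight and Raman strength are

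$$
Z=\frac{x}{x+x_0^2},\qquad (R\cdot v)^2=N_rc_r^2\,Z\left(1-\frac{x_0}{x}\right)^2,\qquad x_0=-\frac\epsilon\eta .
$$

For $0<x_0\ll1$, this mode is dark at $x=x_0$, where $Z=1/(1+x_0)$.

#### 2. D$_2$ line

A planar threefold ring has $\theta_r=130.5^\circ$ and is decoupled only at $\beta_r/\alpha=0.326$. For any other ratio, Eq. (8) forces an overlap whenever $\langle cp\rangle\neq0$. The D$_2$ line is nevertheless less sensitive to it than D$_1$.

Let $s=(S\cdot v)/(B\cdot v)$ be the ratio of silicon to oxygen amplitude in the rings. By Eq. (9),

$$
\frac{(R\cdot v)^2}{c_r^2(B\cdot v)^2}=\left(1+\frac s{s_*}\right)^2,\qquad
s_*=\frac{c_r(\lambda-\lambda_h)}{c_h\eta}. \tag{20}
$$

As an illustration, take $\alpha=600$ N/m, $\theta_h=150^\circ$ and $\cos\tau_h=0$, so that $m\eta=135$ N/m. Place the main band at 430 cm$^{-1}$, neglect its width, and use the observed line positions. Then $s_*\simeq2.1$ for D$_2$, and $s_*\simeq0.42$ for D$_1$ with a puckered ring at $\theta_r=150^\circ$.

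A ratio $s=\pm0.2$ changes the strength of D$_2$ by about 20%. The same ratio multiplies that of D$_1$ by 2.2 or 0.27, according to its sign.

Borrowed amplitudes are substantial in first-principles modes too. For a purely isotropic line, the "Raman ratio" of Ref. [7] equals $1-(a_{\rm out}/a)^2$, where $a_{\rm out}$ is the part of the amplitude $a$ due to atoms outside the ring. The values 0.88, 0.85 and 0.79 reported there for the threefold-ring mode at three increasing densities correspond to $|a_{\rm out}/a|=0.35$, $0.39$ and $0.46$.

## IV. RAMAN SCATTERING IN COMPRESSED AMORPHOUS SiO$_2$

### A. Compressed networks

Up to about 7 GPa, the samples of Ref. [7] kept their topology and bond lengths while their Si–O–Si angles closed. We model this by decreasing $\theta_h$ in a balanced network with a fixed graph and fixed torsions. For $\alpha>\beta_h$, this raises $\lambda_h$ toward $\lambda_r$. The ring geometry is held fixed, in order to isolate the effect of the host.

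### B. Raman spectra and extinction of the ring lines

Take uniform constants $\alpha>\beta>0$, with $\epsilon>0$ and $\cos\tau_h<\cos\tau_r$. For planar rings, the last condition only excludes $\tau_h=0$. Start from an angle $\theta_1>\theta_r$ at which $\kappa\le1$. Such angles exist because $\kappa\to0$ as $\theta_h\to180^\circ$.

Follow any continuous eigenvalue branch that stays above $\lambda_r$ for $\theta_r\le\theta_h\le\theta_1$. Along it, the quantity

$$
Q=\kappa\,\frac{\lambda-\lambda_r}{\lambda-\lambda_h}
$$

is continuous. At $\theta_1$ the fraction lies between 0 and 1, so $Q<1$. At $\theta_r$ we have $\lambda_h=\lambda_r$, and Eq. (3) gives $Q=p_h/p_r>1$. Thus $Q=1$ at some intermediate angle.

*By Eq. (10), every such branch becomes exactly dark during the compression.* This holds at every concentration and for every topology, with no small parameter.

In the networks of Sec. III C 1, the mode also remains a ring mode when it goes dark. For $\epsilon>0$, extinction occurs to leading order at

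$$
\Delta=\eta^2G_0\left(x+\frac{c_h\epsilon}{c_r\eta}\right), \tag{21}
$$

before the main line reaches the ring line, and with $Z\to1$.

Rahmani *et al.* attributed their dark fourfold-ring modes mainly to changes in the ring angles. Equation (21) shows that extinction can occur without any deformation of the ring. Equation (20) offers a reason for the different behavior of the two lines, since the silicon amplitude needed for extinction is proportional to the distance from the main band. In their most compressed tetrahedral sample, D$_1$ has merged with that band, whereas the threefold-ring mode remains about 120 cm$^{-1}$ above it.

The main band of the real glass is broad, and this can be included exactly by Lloyd's method [14]. Add $\xi_ob_ob_o^T$ to $D$ for each host oxygen, with independent Cauchy variables $\xi_o$ of half-width $\Gamma$. For $\operatorname{Im}z>0$, the resolvent is bounded and analytic in each $\xi_o$ in the lower half-plane. Averaging therefore replaces every $\xi_o$ by $-i\Gamma$.

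Equations (4), (5) and (13) then hold for the averaged response, with $\lambda_h$ replaced by $\lambda_h-i\Gamma$ and with $G$ computed from the damped matrix. The parameters $x_0$ and $x_1$ become complex, so extinction is in general partial. For $x\ll|x_1|$, the bracket in Eq. (13) reduces to

$$
1-\frac{c_h\epsilon\eta\,G(z)}{c_r\,(z-\lambda_h+i\Gamma)}. \tag{22}
$$

A broad main band thus suppresses the nonlinearity at low concentration, but the coupling factor still depends on the host. This correction is of first order in $\epsilon$, whereas the shift and width of the line, given by $\Phi$, are of second order. A narrow line is therefore only a weak guarantee of the bare strength.

## V. CONCLUSION

We have obtained the isotropic Raman strength of regular small rings in the Born and bond-polarizability models. The results are:

- (i) In any host with $\langle cp\rangle\neq0$, ring and host intensities add only for exactly decoupled rings, by Eq. (8).
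- (ii) In balanced networks, the constant coupling factor is replaced exactly by Eq. (10), and proportionality by Eq. (14).
- (iii) The area of an isolated, almost pure breathing line can vanish as the concentration increases, or as the host alone is compressed.
- (iv) In the same networks, the second moment (11) is exactly proportional to the number of rings.

These results prove, in a stronger and quantitative form, the nonproportionality suggested in Ref. [7]. They are statements about a nearest-neighbor model. Results (ii)–(iv) assume a balanced host, and the explicit networks, like Bethe lattices, are not claimed to fit in space without strain. In a real glass, host disorder also contributes to Eq. (11), so we propose no revised experimental concentration. Equation (12) gives a direct test of the coupling function on first-principles models.
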